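\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PerfMatch}{\mathrm{PerfMatch}}
\newcommand{\LE}{\mathrm{LE}}
\newcommand{\IS}{\mathrm{IS}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\sharpP}{\mathsf{\#P}}
\newcommand{\CeqP}{\mathsf{C_{=}P}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\ETH}{\mathsf{ETH}}
\newcommand{\sharpETH}{\mathsf{\#ETH}}
\newcommand{\sharpSAT}{\mathsf{\#SAT}}
\newcommand{\Oh}{\mathcal{O}}

\title{Parity separation on two rails:\\ Bipartite graphs and linear extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

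\begin{document}
\maketitle

\begin{abstract}
For a graph $G$ with edge-weights $\pm1$, write $\PerfMatch(G)$ for the signed number of its perfect matchings. Curticapean's parity separation lemma yields unweighted graphs $G_1,G_2$ of linear size with
\[
\PerfMatch(G)=\PerfMatch(G_1)-\PerfMatch(G_2).
\]
His construction does not preserve bipartiteness. He asked whether this can be repaired, and whether the method extends to other counting problems.

We answer both questions. We obtain the same identity with graphs of linear size and maximum degree $3$ that differ by moving one edge and are bipartite whenever $G$ is. For bipartite $G$, we also write a known positive multiple of $\PerfMatch(G)$ as the difference of the numbers of linear extensions of two posets of height two and linear size. This has the following consequences:
\begin{enumerate}
\item It is $\CeqP$-complete to decide whether two $0/1$-matrices have the same permanent. The same holds for numbers of domino tilings in $\mathbb Z^3$ and of independent sets in bipartite graphs.
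\item It is $\CeqP$-complete to decide whether two posets of height two have the same number of linear extensions. This settles a question from 2010 on topological orderings and an open problem of Chan and Pak.
\item Under $\sharpETH$, the linear extensions of an $N$-element poset cannot be counted in time $2^{o(N)}$, even at height two.
\end{enumerate}
\end{abstract}

\section{Introduction}

Valiant's proof that the permanent is $\sharpP$-complete \cite{Valiant} first encodes a formula in a bipartite graph with positive and negative edge-weights, and then removes the negative weights. The quantity of interest in the first step is
\[
\PerfMatch(G)=\sum_{M}\prod_{e\in M}w(e),
\]
where $M$ runs over the perfect matchings of $G$. The classical tools for the second step are modular arithmetic \cite{Valiant,Zanko} and interpolation. Both recover $\PerfMatch(G)$ by a computation on the answers of an oracle. Neither turns the question whether $\PerfMatch(G)=0$ into a single question about unweighted graphs.

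Curticapean \cite{Cur} achieved this by \emph{parity separation}. For weights $\pm1$, he writes $\PerfMatch(G)$ as the difference of the numbers of perfect matchings in two unweighted graphs of linear size. These graphs contain gadgets that accept exactly the even, or exactly the odd, subsets of their terminals. With three or more terminals, no such gadget is bipartite: a bipartite gadget fixes the difference between the numbers of terminals that it covers on the two sides. Accordingly, \cite{Cur} ends by asking whether there is a complexity-theoretic obstacle to a bipartite version, and whether the method applies beyond perfect matchings.

Our first result shows that there is no obstacle. It contains the original lemma and needs no normalizing factor.

\begin{thm}[Bipartite parity separation]\label{thm:bip}
Let $G$ have $n$ vertices and $m$ edges, each of weight $\pm1$. In time $\Oh(n+m)$ we can construct a simple unweighted graph $H$ of maximum degree at most $3$, with a vertex whose only incident edges are $e_1$ and $e_2$, such that $G_1=H-e_2$ and $G_2=H-e_1$ satisfy
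\[
\PerfMatch(G)=\PerfMatch(G_1)-\PerfMatch(G_2).
\]
The graph $H$ has $\Oh(n+m)$ vertices, and it is bipartite if $G$ is.
\end{thm}

In particular, one negative edge can do the work of arbitrarily many, since we may give $e_2$ weight $-1$ in $H$. Our second result carries the separation over to posets. Let $\LE(P)$ be the number of linear extensions of $P$. The \emph{height} of $P$ is the largest number of elements in a chain.

\begin{thm}[Parity separation for posets]\label{thm:poset}
Let $G$ be bipartite with $n$ vertices and $m$ edges, each of weight $\pm1$. In polynomial time we can compute a rational $C>0$ and posets $P_1,P_2$ of height two on $\Oh(n+m)$ elements such that
\[
C\cdot\PerfMatch(G)=\LE(P_1)-\LE(P_2).
\]
\end{thm}

Neither proof tests a parity. We lay two parallel \emph{rails} through a sequence of gadgets, each of which is invariant under exchanging the rails. The two instances differ only in the rail on which the sequence ends. Subtracting them removes everything that is symmetric in the rails. What remains is one scalar per gadget, namely its ``straight'' count minus its ``crossed'' count, and this scalar can be negative. The underlying linear algebra is familiar from $2$-lifts of graphs, where the functions that are odd under exchanging the sheets see a signed adjacency matrix \cite{BL}.

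\subsection{$\CeqP$-completeness via two rails}

For a function $f\in\sharpP$, let $f_=$ and $f_>$ be the problems of deciding, for two inputs $x$ and $y$, whether $f(x)=f(y)$ and whether $f(x)>f(y)$. They lie in the classes $\CeqP$ and $\PP$, respectively. Curticapean \cite{Cur} proved that $f_=$ is $\CeqP$-complete when $f$ counts perfect matchings in general graphs.

The strongest results we know for the functions below are due to Chan and Pak \cite{CP}. They show that $f_=\notin\PH$ unless $\PH$ collapses, for a list of functions that includes the $0/1$ permanent, domino tilings in $\mathbb Z^3$, independent sets in planar bipartite graphs, order ideals, monotone $2$-SAT, and linear extensions of posets of dimension two. Their argument guesses the value of $f$ and checks the guess against an instance built to have that value. It therefore gives no many-one hardness, and they point out that they do not obtain even $\coNP$-hardness for domino tilings. For linear extensions at height two, they leave open whether $f_=$ is in $\PH$. The complexity of $f_=$ for linear extensions, phrased in terms of topological orderings of acyclic digraphs, was asked by Chen in 2010; see \cite[Section~1.2]{Cur}.

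\begin{thm}\label{thm:complete}
Under polynomial-time many-one reductions, $f_=$ is $\CeqP$-complete and $f_>$ is $\PP$-complete when $f$ counts any of the following:
\begin{enumerate}
\item[(a)] perfect matchings in simple bipartite graphs of maximum degree $3$;
\item[(b)] tilings of a finite region in $\mathbb Z^2\times\{0,1,2,3\}$ by $2\times1\times1$ dominoes;
\item[(c)] linear extensions of posets of height two;
\item[(d)] independent sets in bipartite graphs, order ideals of posets, or satisfying assignments of monotone $2$-CNF formulas.
\end{enumerate}
\end{thm}

Since $\coNP\subseteq\CeqP$ and $\PH\subseteq\NP^{\CeqP}$ (see \cite{CP}), all these equality problems are $\coNP$-hard, and none is in $\PH$ unless $\PH$ collapses. Our theorem does not cover the restrictions to planar graphs and to dimension two that are treated in \cite{CP}.

\subsection{Tight lower bounds via two rails}

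Brightwell and Winkler \cite{BW} proved that counting linear extensions is $\sharpP$-complete, and Dittmer and Pak \cite{DP} extended this to height two. Arenas, Schild and Subercaseaux \cite{ASS} recently gave another proof for height two. These reductions make many oracle calls and combine the answers by modular arithmetic or interpolation. Theorem~\ref{thm:poset} gives a proof with two calls, both of linear size.

This matters for exponential running times. Dynamic programming counts the linear extensions of an $N$-element poset in time $2^N N^{\Oh(1)}$, and Oka \cite{Oka} lowered the base to $1.791$. The hypotheses $\ETH$ \cite{IPZ} and $\sharpETH$ \cite{Dell} assert that time $2^{o(n)}$ does not suffice to decide satisfiability of $n$-variable $3$-CNF formulas, respectively to count their satisfying assignments. For perfect matchings, tight bounds under these hypotheses appear in \cite{Dell,Block,Cur}. For linear extensions we are not aware of an earlier tight bound, at any height.

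\begin{thm}\label{thm:eth}
Assuming $\sharpETH$, no algorithm computes $\LE(P)$ in time $2^{o(N)}$ on posets of height two with $N$ elements. Assuming $\ETH$, neither $f_=$ nor $f_>$ can be decided in time $2^{o(N)}$ for the functions in (a), (c) and (d), where $N$ is the number of vertices, elements or variables.
\end{thm}

\subsection*{Organization of this paper}

Section~\ref{sec:prelim} collects standard reductions and a common formula for independent sets and linear extensions. Section~\ref{sec:rails} develops the two-rail technique and proves Theorems~\ref{thm:bip} and~\ref{thm:poset}. Section~\ref{sec:action} derives Theorems~\ref{thm:complete} and~\ref{thm:eth}.

\section{Preliminaries}\label{sec:prelim}

Graphs have no loops, but they may have parallel edges unless they are called simple. Edges have weight $1$ unless stated otherwise. The two sides of a bipartite graph are called \emph{left} and \emph{right}. The bracket $[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise.

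\subsection{Splitting vertices}

\begin{lem}[folklore]\label{lem:split}
Replace a vertex $v$ by a path $v_1w_1v_2\dots w_{r-1}v_r$, and attach each edge formerly at $v$ to some $v_i$, keeping its weight. This preserves $\PerfMatch$ and bipartiteness.
\end{lem}

\begin{proof}
The vertices $w_1,\dots,w_{r-1}$ must be matched inside the path. This leaves exactly one $v_i$ for an outside edge, and for each $i$ it can be done in exactly one way. In a bipartition, put all $v_i$ on the side of $v$ and all $w_i$ on the other side.
\end{proof}

We \emph{fully split} a non-isolated vertex by giving each of its edges its own $v_i$. Fully splitting all non-isolated vertices yields a simple graph of maximum degree at most $3$ and of linear size. Subdividing an edge twice is also a special case of the lemma.

\subsection{Signed counting of satisfying assignments}

Let $\psi$ be a CNF formula with nonempty clauses and a distinguished variable $x^*$. Let $\|\psi\|$ be the number of its variables plus the number of occurrences of literals, and put
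\[
\gap(\psi)=\sum_{a\text{ satisfies }\psi}(-1)^{a(x^*)}.
\]

\begin{lem}\label{lem:source}
Deciding $\gap(\psi)=0$ is $\CeqP$-hard and deciding $\gap(\psi)>0$ is $\PP$-hard under many-one reductions. Under $\ETH$, neither problem can be solved in time $2^{o(\|\psi\|)}$. Under $\sharpETH$, $\gap(\psi)$ cannot be computed in this time.
\end{lem}

\begin{proof}
The languages in $\CeqP$ and $\PP$ are those of the form $\{x: g(x)=g'(x)\}$ and $\{x:g(x)>g'(x)\}$ with $g,g'\in\sharpP$ \cite{FFK}. The parsimonious Cook--Levin theorem gives CNF formulas $\varphi,\varphi'$ with $g(x)$ and $g'(x)$ satisfying assignments. After adding variables that are fixed by unit clauses, both use the same variables. As in \cite{Cur}, add a new variable $x^*$ to each clause of $\varphi$ and its negation to each clause of $\varphi'$. The conjunction $\psi$ of all these clauses has $\gap(\psi)=g(x)-g'(x)$.

By the sparsification lemma \cite{IPZ} and its counting version \cite{Dell}, the two hypotheses exclude time $2^{o(n+m)}$ on $3$-CNF formulas $\varphi$ with $n$ variables and $m$ clauses. It remains to note that $\gap(\varphi\wedge\neg x^*)=\sharpSAT(\varphi)$ for a new variable $x^*$.
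\end{proof}

The next lemma is a variant of Valiant's reduction \cite{Valiant}, whose linear-size form is in \cite{Dell}. We prove it because we need the sign at $x^*$.

\begin{lem}\label{lem:valiant}
Given $\psi$, we can compute in polynomial time a number $t\in\mathbb N$ and a bipartite graph $G$ with $\Oh(\|\psi\|)$ vertices and edges, all edges of weight $\pm1$, such that $\PerfMatch(G)=4^t\cdot\gap(\psi)$.
\end{lem}

\begin{proof}
Add the clause $x\vee\neg x$ for every variable $x$. Let $F$ be the graph whose nodes are the literals and the clauses, where each literal is adjacent to its negation and to the clauses containing it. Put $\lambda(c)=-1$ if $c$ is a clause or the literal $x^*$, and $\lambda(c)=1$ for all other nodes. Then
\begin{equation}\label{eq:indep}
\sum_{J\subseteq V(F)\text{ independent}}\ \prod_{c\in J}\lambda(c)=\gap(\psi).
\end{equation}
Indeed, fix the literals in $J$. Summing over the clauses in $J$ gives a factor $1-[\text{no literal of $c$ is in }J]$ for each clause $c$. So only the satisfying assignments survive, each with its sign.

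For each node $c$ of degree $d$, take a cycle of length $2d+2$, and call its two perfect matchings \emph{on} and \emph{off}. Give one on-edge the weight $\lambda(c)$, and assign the other $d$ on-edges to the $d$ edges of $F$ at $c$. Let $G_0$ be the disjoint union of these cycles, with a fixed bipartition. Each edge of $F$ now owns two edges $uv,u'v'$ of $G_0$, where $u,u'$ are left vertices. The sum \eqref{eq:indep} is the total weight of the perfect matchings of $G_0$ that contain no such pair.

For each pair, add right vertices $p_0,p_1$ adjacent to $u$ and $u'$, and left vertices $q_0,q_1$ adjacent to $v$ and $v'$. Add two parallel edges $p_0q_0$ of weight $1$ and two parallel edges $p_1q_1$ of weight $-1$. Consider the matchings in these new edges that cover exactly $p_0,p_1,q_0,q_1$ and a set $U\subseteq\{u,u',v,v'\}$. The set $U$ must have equally many left and right vertices. The total weight is $2\cdot(-2)=-4$ if $|U|=0$, it is $2-2=0$ if $|U|=2$, and it is $2\cdot2=4$ if $|U|=4$. With $t=|E(F)|$, the resulting graph therefore has value
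\[
(-4)^t\sum_{M}\ \prod_{e\in M}w(e)\prod_{\text{pairs }\{uv,u'v'\}}\bigl(1-[uv,u'v'\in M]\bigr)=(-4)^t\,\gap(\psi),
\]
where $M$ runs over the perfect matchings of $G_0$. Finally, add an isolated edge of weight $(-1)^t$.
\end{proof}

\subsection{Products of minima}

Let $D$ be a simple bipartite graph with sides $X$ and $Y$, in which each $y\in Y$ has a nonempty neighborhood $N(y)$. Let $\IS(D)$ be its number of independent sets. Let $P(D)$ be the poset on $X\cup Y$ whose relations are $y<x$ for $x\in N(y)$. For $t\in\mathbb R^X$, define
\[
\Phi_D(t)=\prod_{y\in Y}\ \min_{x\in N(y)}t_x .
\]

\begin{lem}\label{lem:minima}
We have
\[
\IS(D)=\sum_{t\in\{1,2\}^X}\Phi_D(t)
\qquad\text{and}\qquad
\frac{\LE(P(D))}{|X\cup Y|!}=\int_{[0,1]^X}\Phi_D(t)\,dt .
\]
\end{lem}

\begin{proof}
For the first formula, let $t_x=1$ mean that $x$ is in the independent set. A vertex $y$ then has one possible state if a neighbor is in the set, and two otherwise.

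The second formula is the volume of Stanley's order polytope \cite{Stanley}. Give all elements independent uniform values in $[0,1]$. The left-hand side is the probability that these values respect the order. Given the values $t$ on $X$, this probability is $\Phi_D(t)$.
\end{proof}

\section{The two-rail technique}\label{sec:rails}

All our constructions rest on the following identity. In it, $\Omega$ is the set of states that the two rails can have at one position, and the involution exchanges the rails.

\begin{lem}[Two rails]\label{lem:rails}
Let $\Omega$ be a finite set with an involution $x\mapsto\bar x$ that exchanges two elements $\omega\ne\bar\omega$ and fixes all others. Let $f,g:\Omega\to\mathbb R$, and let $K_1,\dots,K_L:\Omega^2\to\mathbb R$ satisfy $K_l(\bar x,\bar y)=K_l(x,y)$. Write
\[
f^-=f(\omega)-f(\bar\omega),\qquad g^-=g(\omega)-g(\bar\omega),\qquad K_l^-=K_l(\omega,\omega)-K_l(\omega,\bar\omega).
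\]
Then
\[
\sum_{x_0,\dots,x_L\in\Omega}f(x_0)\Bigl(\prod_{l=1}^L K_l(x_{l-1},x_l)\Bigr)\bigl(g(x_L)-g(\bar x_L)\bigr)=f^-g^-\prod_{l=1}^LK_l^- .
\]
\end{lem}

\begin{proof}
Call a vector $v\in\mathbb R^\Omega$ \emph{odd} if $v(\bar x)=-v(x)$ for all $x$. The odd vectors are the multiples of the vector $d$ with $d(\omega)=1$, $d(\bar\omega)=-1$ and zeros elsewhere. The vector $x\mapsto g(x)-g(\bar x)$ equals $g^-d$. The matrix $K_l$ commutes with the involution, so $K_ld$ is odd, and evaluating at $\omega$ gives $K_ld=K_l^-d$. Finally, $\sum_xf(x)d(x)=f^-$.
\end{proof}

\subsection{Perfect matchings}

We replace each negative edge by the following gadget.

\begin{defn}
A \emph{link} with terminals $u,v$ has eight inner vertices $a_i,b_i,x_i,y_i$ for $i\in\{0,1\}$. Its edges, all of weight $1$, are the edge $uv$ and, for each $i\in\{0,1\}$,
\[
a_iy_i\ \text{(two parallel copies)},\qquad y_ix_i,\qquad x_ib_i,\qquad a_ib_{1-i},\qquad uy_i,\qquad x_iv .
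\]
For $U\subseteq\{u,v\}$ and $I,J\subseteq\{0,1\}$, let $K_U(I,J)$ be the number of matchings in the link that cover exactly the vertices
\[
U\cup\{x_0,x_1,y_0,y_1\}\cup\{a_i:i\notin I\}\cup\{b_j:j\notin J\}.
\]
\end{defn}

The link is bipartite, with $u,a_i,x_i$ on the left and $v,b_i,y_i$ on the right. Let $\Omega$ be the set of subsets of $\{0,1\}$, with $\bar I=\{1-i:i\in I\}$ and $\omega=\{0\}$. Exchanging the indices $0$ and $1$ is an automorphism of the link that fixes $u$ and $v$. Hence $K_U(\bar I,\bar J)=K_U(I,J)$.

\begin{lem}\label{lem:link}
We have $K_\emptyset^-=1$, $K^-_{\{u\}}=K^-_{\{v\}}=0$ and $K^-_{\{u,v\}}=-1$.
\end{lem}

\begin{proof}
Among the vertices $a_i,b_j$, the matchings counted by $K_U(\omega,\omega)$ cover $a_1$ and $b_1$. Those counted by $K_U(\omega,\bar\omega)$ cover $a_1$ and $b_0$. If $|U|=1$, the sides are unbalanced and both numbers vanish. The table lists the remaining matchings. A row that contains $a_1y_1$ counts twice, because this edge is doubled.
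\[
\begin{array}{c|c|l|c}
U&\text{covered}&\text{matchings}&\text{total}\\ \hline
\emptyset&a_1,b_1&a_1y_1,\ x_1b_1,\ x_0y_0&2\\ \hline
\emptyset&a_1,b_0&a_1b_0,\ x_0y_0,\ x_1y_1&1\\ \hline
\{u,v\}&a_1,b_1&a_1y_1,\ x_1b_1,\ x_0y_0,\ uv&4\\
&&a_1y_1,\ x_1b_1,\ uy_0,\ x_0v&\\ \hline
\{u,v\}&a_1,b_0&a_1b_0,\ x_0y_0,\ x_1y_1,\ uv&5\\
&&a_1b_0,\ x_0y_0,\ uy_1,\ x_1v&\\
&&a_1b_0,\ x_1y_1,\ uy_0,\ x_0v&\\
&&a_1y_1,\ x_0b_0,\ uy_0,\ x_1v&
\end{array}
\]
To see that the list is complete, note that $a_1$ is matched to $y_1$ or $b_0$. In the first case, the covered vertex $b_j$ is matched to $x_j$. The vertices left over are then $y_0$, $x_{1-j}$ and those in $U$. In the second case they are $x_0,x_1,y_0,y_1$ and those in $U$. Thus $K_\emptyset^-=2-1$ and $K_{\{u,v\}}^-=4-5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Adding two isolated edges of weight $-1$ does not change $\PerfMatch(G)$, so we may assume that $G$ has a negative edge. Let $u_1v_1,\dots,u_kv_k$ be the negative edges, with each $u_l$ on the left if $G$ is bipartite. Let $G^+$ be $G$ without these edges.

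Construct $H'$ from $G^+$ as follows. For each $l$, add a link with terminals $u_l,v_l$, and mark its inner vertices by the superscript $l$. Add the \emph{rail edges} $b_i^la_i^{l+1}$ for $1\le l<k$ and $i\in\{0,1\}$. Add a vertex $\sigma$ adjacent to $a_0^1$, and a vertex $\tau$ with the edges $e_1=\tau b_0^k$ and $e_2=\tau b_1^k$. If $G$ is bipartite, then so is $H'$, with $\sigma$ on the right and $\tau$ on the left.

Consider a perfect matching of $H'-e_2$ or $H'-e_1$. Let $U_l\subseteq\{u_l,v_l\}$ be the set of terminals covered by edges of the $l$-th link. For $1\le l<k$, let $I_l$ be the set of all $i$ such that $b_i^la_i^{l+1}$ is used. Put $I_0=\omega$, which records the forced edge at $\sigma$. Put $I_k=\omega$ for $H'-e_2$ and $I_k=\bar\omega$ for $H'-e_1$. The sets $U_l$ are pairwise disjoint, and the number of perfect matchings with given sets $U_l$ and $I_l$ is
\[
\PerfMatch\Bigl(G^+-\bigcup_lU_l\Bigr)\prod_{l=1}^kK_{U_l}(I_{l-1},I_l).
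\]
Fix the sets $U_l$ and apply Lemma~\ref{lem:rails}, taking for $f$ and $g$ the indicator function of $\omega$. This gives
\[
\PerfMatch(H'-e_2)-\PerfMatch(H'-e_1)=\sum_{\substack{U_1,\dots,U_k\\ \text{pairwise disjoint}}}\PerfMatch\Bigl(G^+-\bigcup_lU_l\Bigr)\prod_{l=1}^kK_{U_l}^- .
\]
By Lemma~\ref{lem:link}, the nonzero terms correspond to matchings that consist of negative edges of $G$, with a factor $-1$ for each edge. So the right-hand side is $\PerfMatch(G)$.

Obtain $H$ from $H'$ by fully splitting all non-isolated vertices except $\tau$. By Lemma~\ref{lem:split}, this changes neither term of the difference. The graph $H$ is simple, has maximum degree at most $3$, and is bipartite if $H'$ is. All steps take linear time.
\end{proof}

\subsection{Independent sets}

We now use the notation of Lemma~\ref{lem:minima}. The side $X$ will consist of a set $S$ and a sequence of \emph{rail pairs}, each having two vertices indexed by $0$ and $1$.

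\begin{defn}
Let $a,b$ be rail pairs and $T,T'\subseteq S$. A \emph{$(T,T')$-connector} between $a$ and $b$ consists of four vertices of $Y$, with neighborhoods
\[
\{a_i,b_i\}\cup T\qquad\text{and}\qquad\{a_i,b_{1-i}\}\cup T'\qquad(i\in\{0,1\}).
\]
A \emph{shield} between $a$ and $b$ consists of two vertices of $Y$, with neighborhoods $\{a_i,b_i\}\cup S$ for $i\in\{0,1\}$.
\end{defn}

The contribution of either gadget to $\Phi_D$ is unchanged if we exchange the two values in $a$ and also the two values in $b$. For independent sets, connectors suffice. This case also serves as a discrete model for the next subsection.

\begin{lem}\label{lem:is}
Given $\psi$, we can construct in polynomial time bipartite graphs $D_1,D_2$ with $\Oh(\|\psi\|)$ vertices and edges such that $\gap(\psi)=\IS(D_1)-\IS(D_2)$.
\end{lem}

\begin{proof}
Let $S$ be the set of literals. Form a list of pairs $(T_l,T'_l)$, for $1\le l\le L$, that contains
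\begin{itemize}
\item the pair $(\{x^*\},\{\neg x^*\})$ once,
\item the pair $(\{x\},\{\neg x\})$ twice for every other variable $x$, and
\item the pair $(\emptyset,c)$ for every clause $c$, viewed as a set of literals.
\end{itemize}
Take rail pairs $a^0,\dots,a^L$, with a $(T_l,T_l')$-connector between $a^{l-1}$ and $a^l$. Add a vertex of $Y$ adjacent to $a_0^0$. Add another one, adjacent to $a_0^L$ in $D_1$ and to $a_1^L$ in $D_2$.

Fix the values $s\in\{1,2\}^S$, and let $m(T)=\min(\{2\}\cup\{s_x:x\in T\})$. Apply Lemma~\ref{lem:rails} to $\Omega=\{1,2\}^2$, with the exchange of coordinates and $\omega=(1,2)$. Here $f$ and $g$ return the first coordinate, so $f^-g^-=1$. When both pairs of a connector are in $\{\omega,\bar\omega\}$, three of its four minima equal $1$, and we get $K_l^-=m(T_l)-m(T_l')$. By Lemma~\ref{lem:minima},
\[
\IS(D_1)-\IS(D_2)=\sum_{s\in\{1,2\}^S}(s_{x^*}-s_{\neg x^*})\prod_{x\neq x^*}(s_x-s_{\neg x})^2\prod_{c}\bigl(2-m(c)\bigr).
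\]
Read the value $1$ as ``true''. A term vanishes unless $s$ describes a satisfying assignment $a$, in which case it equals $(-1)^{a(x^*)}$.
\end{proof}

\subsection{Linear extensions}

For linear extensions the values on a rail pair are continuous, and the odd functions of a pair form a space of infinite dimension. We therefore alternate connectors with shields. After cancellation, the shields force the smaller value of each pair below all values on $S$, while the connectors force the larger value above the smallest value on $S$. The integral then factors. Put
\[
h(x)=\int_0^x(1-z)^2\,dz=\int_{[0,1]^2}\min(\alpha,\beta,x)\,d\alpha\,d\beta\qquad(0\le x\le1).
\]
The two expressions agree because $\min(\alpha,\beta)>z$ holds on a set of measure $(1-z)^2$. Note that $h$ is a strictly increasing polynomial on $[0,1]$.

\begin{lem}\label{lem:product}
Let $S$ be a finite set and $p_1,q_1,\dots,p_k,q_k\in S$, where $k\geq1$. In polynomial time we can compute a rational $\gamma_k>0$ and posets $P_1,P_2$ of height two on $N=|S|+10k$ elements such that
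\[
\frac{\LE(P_1)-\LE(P_2)}{N!}=\gamma_k\int_{[0,1]^S}\Bigl(\min_{x\in S}s_x\Bigr)^{7k}\prod_{j=1}^k\bigl(h(s_{p_j})-h(s_{q_j})\bigr)\,ds .
\]
\end{lem}

\begin{proof}
Take rail pairs $a^1,\dots,a^{2k}$. Put a $(\{p_j\},\{q_j\})$-connector between $a^{2j-1}$ and $a^{2j}$ for $1\le j\le k$, and a shield between $a^{2j}$ and $a^{2j+1}$ for $1\le j<k$. Add two \emph{end vertices} to $Y$. The first has neighborhood $\{a_0^1\}\cup S$. The second has neighborhood $\{a_0^{2k}\}\cup S$ in $D_1$ and $\{a_1^{2k}\}\cup S$ in $D_2$. Let $P_i=P(D_i)$. The number of elements is $|S|+4k+4k+2(k-1)+2=N$.

By Lemma~\ref{lem:minima}, we have to integrate $\Phi_{D_1}-\Phi_{D_2}$. Fix the values $s$ on $S$ and put $\mu=\min_xs_x$. Outside a null set, the pair $a^l$ carries two distinct values $z_l<z_l'$. Fix these too, and sum over the $2^{2k}$ ways of assigning them to $a^l_0$ and $a^l_1$. Lemma~\ref{lem:rails} applies with $\Omega=\{\omega,\bar\omega\}$, where $\omega$ means that index $0$ gets the smaller value. It turns the sum into a product with one factor for each end vertex, shield and connector. We determine where this product can be nonzero.

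\medskip\noindent\emph{The smaller values lie below $\mu$.}
The end vertex at $a^l$, for $l\in\{1,2k\}$, contributes
\begin{equation}\label{eq:end}
\min(z_l,\mu)-\min(z_l',\mu).
\end{equation}
The shield between $a^l$ and $a^{l+1}$ contributes
\begin{equation}\label{eq:shield}
\min(z_l,z_{l+1},\mu)\min(z_l',z_{l+1}',\mu)-\min(z_l,z'_{l+1},\mu)\min(z_l',z_{l+1},\mu).
\end{equation}
If $z_l\ge\mu$, then $z_l$ and $z_l'$ can be dropped from all these minima, so \eqref{eq:end} and \eqref{eq:shield} vanish. Likewise \eqref{eq:shield} vanishes if $z_{l+1}\ge\mu$. Each pair meets an end vertex or a shield. Hence we may assume $z_l<\mu$ for all $l$.

\medskip\noindent\emph{The larger values lie above $\mu$.}
Consider the $j$-th connector and let $l=2j-1$. Three of its four minima involve $z_l$ or $z_{l+1}$. Since $z_l,z_{l+1}<\mu\le s_{p_j},s_{q_j}$, these three do not depend on $s$. So the connector contributes
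\begin{equation}\label{eq:conn}
\min(z_l,z_{l+1})\min(z_l,z_{l+1}')\min(z_l',z_{l+1})\cdot B_j,
\end{equation}
where
\[
B_j=\min(z_l',z_{l+1}',s_{p_j})-\min(z_l',z_{l+1}',s_{q_j}).
\]
We have $B_j=0$ unless both $z_l'>\mu$ and $z_{l+1}'>\mu$. Each pair meets a connector. Hence we may assume $z_l'>\mu$ for all $l$.

\medskip\noindent\emph{The integral factors.}
We are left with the box $z\in(0,\mu)^{2k}$, $z'\in(\mu,1)^{2k}$, on which the conditions $z_l<z_l'$ hold automatically. Substituting into \eqref{eq:end}, \eqref{eq:shield} and \eqref{eq:conn} shows that the product on this box is $Q(\mu,z)\prod_jB_j$, where
\[
Q(\mu,z)=(\mu-z_1)(\mu-z_{2k})\prod_{\substack{l<2k\\ l\text{ odd}}}z_lz_{l+1}\min(z_l,z_{l+1})\prod_{\substack{l<2k\\ l\text{ even}}}\bigl(\mu\min(z_l,z_{l+1})-z_lz_{l+1}\bigr).
\]
The variables $z'_{2j-1},z'_{2j}$ occur only in $B_j$. As $B_j$ vanishes outside $(\mu,1]^2$, we may integrate it over all of $[0,1]^2$, which gives $h(s_{p_j})-h(s_{q_j})$. The function $Q$ is positive for $z\in(0,\mu)^{2k}$, and it is homogeneous in $(\mu,z)$ of degree $2+3k+2(k-1)=5k$. Its integral over the $2k$ variables $z$ is therefore $\gamma_k\mu^{7k}$, with $\gamma_k=\int_{[0,1]^{2k}}Q(1,z)\,dz>0$. Integrating over $s$ proves the formula.

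To compute $\gamma_k$, integrate out $z_1,z_2,\dots$ in this order, splitting the integral over $z_l$ at $z_{l+1}$. Each step produces a univariate rational polynomial and raises the degree by at most $4$. It multiplies the common denominator by at most $(\Oh(k))!$ and the sum of the absolute values of the coefficients by $\Oh(1)$. So the computation takes polynomial time.
\end{proof}

It remains to encode perfect matchings in a product of differences. We use the graph polynomial, whose coefficients count orientations with signs as in Alon and Tarsi \cite{AT}. We extract the relevant coefficient with Vandermonde determinants, in the manner of Heine's formula for orthogonal polynomials \cite{Szego}.

Let $G$ be bipartite with $m$ edges of weights $\pm1$ and no isolated vertices. Assume that its left side $A$ and its right side $B$ have the same size. Put $r_v=1$ for $v\in A$ and $r_v=\deg(v)-1$ for $v\in B$. Give each vertex $v$ its own variables $\xi_{v,0},\dots,\xi_{v,r_v}$, and let
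\[
\Delta_v=\prod_{0\le i<j\le r_v}(\xi_{v,i}-\xi_{v,j}),\qquad
\Delta_v'=\prod_{1\le i<j\le r_v}(\xi_{v,i}-\xi_{v,j}),\qquad
\Delta=\prod_v\Delta_v .
\]
For an edge $e=uv$ with $u\in A$ and $v\in B$, let $\ell_e=\xi_{u,0}-\xi_{v,0}$ if $w(e)=1$, and let $\ell_e=\xi_{u,1}-\xi_{v,0}$ if $w(e)=-1$. Put
\[
R=\prod_v\Delta_v'\prod_e\ell_e .
\]
Let $W_v$ be the group of all permutations of the variables of $v$, and let $W=\prod_vW_v$. For a polynomial $F$, write $\Alt(F)=\sum_{\pi\in W}\sgn(\pi)\,\pi F$, and define $\Alt_v$ in the same way from $W_v$.

\begin{lem}\label{lem:alt}
We have $\Alt(R)=(-1)^{m-|A|}\bigl(\prod_vr_v!\bigr)\cdot\PerfMatch(G)\cdot\Delta$.
\end{lem}

\begin{proof}
Expand $\prod_e\ell_e$ by letting each edge choose one of its endpoints. Let $d_v$ be the number of edges choosing $v$. The corresponding term of $R$ is $(-1)^{\sum_{v\in B}d_v}\prod_v\Delta_v'M_v$, where $M_v$ is a monomial of degree $d_v$ in the variables of $v$. Applying $\Alt$ replaces each factor $\Delta'_vM_v$ by $\Alt_v(\Delta_v'M_v)$.

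The latter polynomial is alternating, hence divisible by $\Delta_v$. Since $\deg\Delta_v=\deg\Delta_v'+r_v$, it vanishes if $d_v<r_v$. Moreover,
\[
\sum_vr_v=|A|+m-|B|=m=\sum_vd_v ,
\]
so a term survives only if $d_v=r_v$ for all $v$. This holds exactly when the edges that choose their left endpoint form a perfect matching of $G$. The sign of such a term is $(-1)^{m-|A|}$.

For $u\in A$ we have $\Alt_u(\xi_{u,0})=\Delta_u$ and $\Alt_u(\xi_{u,1})=-\Delta_u$. So $u$ contributes $\Delta_u$ times the weight of its matching edge. For $v\in B$ and $r=r_v$, the Vandermonde formula says that $\Delta_v=\Alt_v(\xi_{v,0}^r\xi_{v,1}^{r-1}\cdots\xi_{v,r}^0)$. It also says that $\xi_{v,0}^r\Delta_v'$ is the signed sum of the $r!$ images of this monomial under the permutations fixing $\xi_{v,0}$. Hence $v$ contributes $\Alt_v(\xi_{v,0}^r\Delta_v')=r!\,\Delta_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poset}]
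If $G$ has an isolated vertex or sides of different sizes, then $\PerfMatch(G)=0$, and we output $C=1$ and two equal posets. Otherwise, add an isolated edge, so that $G$ is nonempty, and fully split all vertices. Now $G$ has maximum degree at most $3$, and so $r_v\le2$ for all $v$.

Let $S$ be the set of the variables $\xi_{v,i}$. The polynomial $\Delta R$ is a product of $k$ differences of variables, where $|S|$ and $k$ are $\Oh(n+m)$. Apply Lemma~\ref{lem:product} to this list of differences. Write $\mu(s)=\min_xs_x$, and evaluate polynomials at the point $(h(s_x))_{x\in S}$. Then
\[
\LE(P_1)-\LE(P_2)=N!\,\gamma_k\int_{[0,1]^S}\mu^{7k}\Delta R\,ds .
\]
Permuting the coordinates by $\pi\in W$ preserves the measure and $\mu$, and it multiplies $\Delta$ by $\sgn(\pi)$. Averaging over $W$ and using Lemma~\ref{lem:alt}, we get
\[
\int\mu^{7k}\Delta R\,ds=\frac1{|W|}\int\mu^{7k}\Delta\,\Alt(R)\,ds=\pm\frac{\PerfMatch(G)}{\prod_v(r_v+1)}\cdot Z,
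\qquad Z=\int\mu^{7k}\Delta^2\,ds .
\]
The sign is the one from Lemma~\ref{lem:alt}, and we exchange $P_1$ and $P_2$ if it is negative. Since $h$ is injective, the integrand of $Z$ is positive almost everywhere. So the theorem holds with
\[
C=\frac{N!\,\gamma_kZ}{\prod_v(r_v+1)}>0 .
\]

To compute $Z$, substitute $\mu^{7k}=\int_0^17k\,b^{7k-1}[b\le\mu]\,db$. This gives
\[
Z=\int_0^17k\,b^{7k-1}\prod_v\Bigl(\int_{[b,1]^{r_v+1}}\Delta_v^2\,ds\Bigr)db .
\]
Each inner integral is one of three fixed rational polynomials in $b$, according to the value of $r_v$. Hence $Z$ is rational and computable in polynomial time.
\end{proof}

\section{Two rails in action}\label{sec:action}

\subsection{Completeness for $\CeqP$ and $\PP$}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
All the functions are in $\sharpP$, which gives membership. By Lemma~\ref{lem:source}, it suffices to map $\psi$ in polynomial time to instances $I_1,I_2$ such that $f(I_1)-f(I_2)$ is a positive multiple of $\gap(\psi)$.

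For (a), combine Lemma~\ref{lem:valiant} with Theorem~\ref{thm:bip}. For (c), combine it with Theorem~\ref{thm:poset}. For (d), use Lemma~\ref{lem:is}. The independent sets of $D$ are the antichains of $P(D)$, which are in bijection with its order ideals. Their complements are the satisfying assignments of $\bigwedge_{xy\in E(D)}(x\vee y)$.

For (b), we give a parsimonious reduction from (a); a reduction of this kind for cubic graphs is due to Pak and Yang \cite{PY}. Let a simple bipartite graph have left vertices $u_1,\dots,u_n$ and right vertices $v_1,\dots,v_{n'}$. Form the region that consists of the cells
\begin{itemize}
\item $(x,2i,0)$ for $1\le i\le n$ and $2\le x\le2n'$,
\item $(2j,y,3)$ for $1\le j\le n'$ and $2\le y\le2n$, and
\item $(2j,2i,1)$ and $(2j,2i,2)$ for each edge $u_iv_j$.
\end{itemize}
Its domino tilings are the perfect matchings in the adjacency graph of its cells. This graph arises from the given one by replacing each vertex with a path as in Lemma~\ref{lem:split} and subdividing each original edge twice. So the two graphs have equally many perfect matchings.
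\end{proof}

\subsection{Tight lower bounds under $\ETH$ and $\sharpETH$}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
The instances constructed above for (a), (c) and (d) have $\Oh(\|\psi\|)$ vertices, elements or variables. An algorithm for $f_=$ or $f_>$ with running time $2^{o(N)}$ would thus decide $\gap(\psi)=0$ or $\gap(\psi)>0$ in time $2^{o(\|\psi\|)}$. For posets we also have
\[
\gap(\psi)=\frac{\LE(P_1)-\LE(P_2)}{4^t\,C},
\]
where $t$ and $C$ are computable in polynomial time. So two calls to a $2^{o(N)}$ time algorithm for $\LE$ would compute $\gap(\psi)$ in time $2^{o(\|\psi\|)}$. Both claims now follow from Lemma~\ref{lem:source}.
\end{proof}

\begin{rem}
The shields give our posets quadratically many relations. At height three, linearly many cover relations suffice. Add an element $c$ below all of $S$, and replace $S$ by $\{c\}$ in the shields and end vertices. For fixed $s$, the calculation in Lemma~\ref{lem:product} uses only that $\mu\le s_x$ for all $x\in S$. It therefore remains valid with the value of $c$ in the role of $\mu$. Integrating over this value replaces $(\min_xs_x)^{7k}$ by $(\min_xs_x)^{7k+1}/(7k+1)$. This weight is still symmetric, so the proof of Theorem~\ref{thm:poset} goes through. Consequently, under $\sharpETH$, the topological orderings of an acyclic digraph with $n$ vertices and $m$ arcs cannot be counted in time $2^{o(n+m)}$.
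\end{rem}

\section{Conclusion and future work}

Parity separation does not depend on gadgets that test parity. An involution of the gadgets is enough, provided that its odd part can be confined to one dimension. For perfect matchings and independent sets this is automatic, and for linear extensions the shields achieve it. This answers both questions at the end of \cite{Cur}.

Some equality problems from \cite{CP} are not reached by our constructions. Rails may cross each other and the rest of the instance, so we do not preserve planarity, and we have no control over the dimension of our posets. Is equality testing $\CeqP$-complete for matchings in planar bipartite graphs, or for linear extensions in dimension two? It would also be interesting to classify the graphs $H$ for which it is $\CeqP$-complete to decide whether two given graphs have equally many homomorphisms to $H$.

\end{document}
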